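# A short proof of simultaneous diagonalization over AW\*-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heunen and Reyes proved that every commuting set of normal matrices over an AW\*-algebra can be simultaneously diagonalized by a unitary. Their proof treats the types separately and develops a cardinal-valued dimension theory. We give a short proof that treats all AW\*-algebras at once, starting from the basic laws of equivalence of projections. It uses no type decomposition, no dimension function, and no distinction between finite and infinite projections.

## 1. Introduction

An *AW\*-algebra* is a C\*-algebra in which the right annihilator of every subset is generated by a projection. We give a new proof of the following theorem.

**Theorem A** (Heunen–Reyes [HR, Theorem 7.4]). *Let $A$ be an AW\*-algebra, $n$ a positive integer, and $X\subseteq M_n(A)$ a commuting set of normal elements. There is a unitary $u\in M_n(A)$ such that $uxu^*$ is diagonal for every $x\in X$.*

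Following Kadison, we deduce it from a statement about maximal abelian \*-subalgebras.

**Theorem B.** *Let $C$ be a maximal abelian \*-subalgebra of an AW\*-algebra $M$. Suppose that $1=e_1+\dots+e_n$, where the $e_i$ are equivalent projections in $M$. Then $1=p_1+\dots+p_n$ for projections $p_i\in C$ with $p_i\sim e_i$.*

### Previous results

Deckard and Pearcy [DP] diagonalized a single normal matrix over a commutative AW\*-algebra. Kadison [Kad] proved Theorem A for countably decomposable von Neumann algebras, and Grove and Pedersen [GP] asked whether his techniques extend to AW\*-algebras. Comparison of projections relative to a subalgebra was developed further by Kaftal [Kaf] and, in the semifinite AW\* setting, by D'Antoni and Zsidó [DZ, Theorem 2].

The only earlier proof of the full theorem that I know is that of [HR]. It runs through about thirty numbered results in six sections. It gives separate arguments for the types $\mathrm I_m$, $\mathrm{II}_1$, $\mathrm I_\infty$, and $\mathrm{II}_\infty$ or $\mathrm{III}$. For the infinite types it introduces two cardinal-valued dimension functions, proves two comparison theorems by transfinite recursion, and develops a theory of equidimensional projections.

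### What is new

The contribution of this paper is the proof. Call $n$ orthogonal, equivalent, nonzero projections an *$n$-frame*. We take a maximal orthogonal family of $n$-frames in $C$ and study the remainder $r$. Two facts suffice, and we prove each directly in an arbitrary AW\*-algebra.

1. If a projection of $C$ dominates an $n$-frame of $M$, then it dominates an $n$-frame of $C$ (Proposition 3). So $r$ dominates no $n$-frame at all.
2. A remainder that dominates no $n$-frame can be ignored when dividing by $n$ (Proposition 5).

The dimension theory of [HR] is replaced by a single choice of a family of least cardinality, in Lemma 2. The inputs are the classical facts listed in Section 2, all of which also underlie [HR]. No result of [HR] or [Kad] is assumed.

Several ideas are borrowed. The splitting step in Lemma 1 and the matching argument in Proposition 3 adapt arguments of Kadison (see [HR, Lemma 2.3 and Proposition 3.1(c)]). The idea of minimizing a cardinal over the projections of $C$ comes from [HR, Proposition 6.1]. Lemma 4 refines the standard simultaneous comparison of two projections and their complements. The case $r=0$ of Proposition 5 is a form of the known cancellation law (see [Ara, Theorem 2.7] and [HR, Lemma 7.3]).

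## 2. Standard facts

Throughout, $M$ is an AW\*-algebra, $C$ is a maximal abelian \*-subalgebra, and $B$ is the set of projections of $C$. By maximality, every element that commutes with $C$ belongs to $C$. In particular, $B$ contains all central projections.

The projections of $M$ form a complete lattice, and $\sum p_\alpha$ denotes the supremum of an orthogonal family. We write $p\sim q$ if $p=v^*v$ and $q=vv^*$ for some $v\in M$, and $p\precsim q$ if $p\sim q'\le q$ for some $q'$. The least central projection above $p$ is $c(p)$. These notions always refer to $M$, never to $C$.

Equivalent projections have the same central cover. Multiplication by a central projection $z$ preserves $\sim$, $\precsim$ and suprema, and $c(zp)=zc(p)$.

We use the following facts from Kaplansky's original paper [Kap]. The references in brackets are to Berberian's book.

* **Maximal abelian subalgebras.** $C$ is the closed linear span of $B$, and $B$ is closed under arbitrary suprema [Be, §§4, 7].
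* **Additivity.** If $(p_\alpha)$ and $(q_\alpha)$ are orthogonal families with $p_\alpha\sim q_\alpha$ for all $\alpha$, then $\sum p_\alpha\sim\sum q_\alpha$. Hence the same holds for $\precsim$ [Be, §20].
* **Schröder–Bernstein.** If $p\precsim q\precsim p$, then $p\sim q$ [Be, §12].
* **Comparability.** For any projections $p,q$ there is a central projection $z$ with $zp\precsim zq$ and $(1-z)q\precsim(1-z)p$ [Be, §14].
* **Parallelogram law.** For any projections $p,q$ we have $p-(p\wedge q)\sim (p\vee q)-q$ [Be, §13].

To pass from Theorem B to Theorem A we use two further classical results. First, $M_n(A)$ is an AW\*-algebra whenever $A$ is [Be58]. Second, an element that commutes with a normal element $x$ also commutes with $x^*$ (Fuglede's theorem [Fu]).

Comparability has the following consequence:

$$
\text{if } c(p_1)\cdots c(p_m)\neq0,\text{ then some projection } f\ne0 \text{ satisfies } f\precsim p_i \text{ for all } i. \tag{1}
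$$

Indeed, with $p,q,z$ as in the statement of comparability, $f=zp+(1-z)q$ satisfies $f\precsim p$, $f\precsim q$ and $c(f)\ge c(p)c(q)$. Now use induction on $m$.

A *weak $m$-frame* consists of $m$ orthogonal projections whose central covers have nonzero product. We say that a projection $p$ *dominates* a family of projections if every member is $\le p$. By (1), a projection that dominates a weak $m$-frame also dominates an $m$-frame. A frame or weak frame is *in $B$* if all its members belong to $B$.

## 3. Finding frames in a maximal abelian subalgebra

We first find weak frames.

**Lemma 1.** *Let $0\ne p\in B$ and $m\ge1$. Then $p$ dominates a weak $m$-frame in $B$ in each of the following cases:*

*(a) $p$ dominates no nonzero $b\in B$ with $bMb\subseteq C$;*

*(b) $p$ dominates an $m$-frame $a_1,\dots,a_m$ of $M$.*

*Proof.* In case (b), replace $p$ by $c(a_1)p$, so that $c(p)=c(a_1)$.

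Suppose that the conclusion fails. Choose a weak $k$-frame $b_1,\dots,b_k\le p$ in $B$ with $k$ as large as possible, so that $1\le k<m$. Enlarging $b_1$, we may assume that $\sum b_i=p$. Put $z=c(b_1)\cdots c(b_k)$ and replace each $b_i$ by $zb_i$. Then

$$
zp=b_1+\dots+b_k,\qquad c(b_i)=z,\qquad 0\neq z\le c(p).
$$

Let $q\in B$ with $q\le b_i$. Then $c(q)c(b_i-q)=0$, since otherwise splitting $b_i$ into $q$ and $b_i-q$ would give a weak $(k+1)$-frame. Hence $qM(b_i-q)=(b_i-q)Mq=0$, so $q$ commutes with $b_iMb_i$. An arbitrary $q\in B$ equals $qb_i+q(1-b_i)$, so it too commutes with $b_iMb_i$. Thus $b_iMb_i$ commutes with $C$, and

$$
b_iMb_i\subseteq C\qquad(1\le i\le k).
$$

In case (a) this is a contradiction.

In case (b) we have $za_1\ne0$. Take an irreducible representation $\pi$ of the C\*-algebra $M$ with $\pi(za_1)\ne0$. The commutative algebra $\pi(b_iMb_i)$ is strongly dense in the algebra of all bounded operators on the range of $\pi(b_i)$. So each $\pi(b_i)$ has rank at most $1$, and $\pi(zp)$ has rank at most $k$. But $\pi(zp)$ dominates the $m>k$ orthogonal projections $\pi(za_j)$, which are equivalent and hence all nonzero. This is again a contradiction. ∎

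To turn a weak frame into a frame, we will build a copy of one fixed projection $f$ under each of its members, using small pieces from $B$. The next lemma shows that if small pieces are not available, then we obtain a frame anyway.

**Lemma 2.** *Let $f$ be a projection of $M$, and let $0\neq b\in B$ with $b\le c(f)$. Suppose that no nonzero $q\in B$ with $q\le b$ satisfies $q\precsim f$. Then $b$ dominates an $n$-frame in $B$ for every $n\ge1$.*

*Proof.* By (1), every nonzero $a\le b$ in $B$ has a nonzero subprojection that is $\precsim f$. By hypothesis this subprojection is not in $B$, so $aMa\not\subseteq C$. Therefore Lemma 1(a) applies to every nonzero element of $B$ below $b$.

For nonzero $q\le b$ in $B$, define a *packing* of $q$ to be a maximal orthogonal family of subprojections of $q$, each equivalent to the nonzero projection $c(q)f$. Packings exist by Zorn's lemma; the empty family is allowed. Among all such $q$ and all their packings, choose $q$ and a packing $(f_\alpha)$ of least cardinality $\kappa$.

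Put $h=q-\sum f_\alpha$. Maximality of the packing says that $c(q)f\not\precsim h$. So comparability gives a nonzero central projection $z\le c(q)$ with $zh\precsim zf$. Thus

$$
zq=zh+\sum zf_\alpha\quad\text{is a sum of $\kappa+1$ projections, each $\precsim zf$.}\tag{2}
$$

Since $zq\neq 0$, the hypothesis gives $zq\not\precsim f$. Hence $\kappa\ge1$, and so $\kappa+1\le 2\kappa$.

By Lemma 1(a), $zq$ dominates a weak $2n$-frame $b_1,\dots,b_{2n}$ in $B$. Multiplying by the product of their central covers, we may assume that all the $b_j$ have the same central cover $y$, where $0\ne y\le z$. By minimality of $\kappa$, each $b_j$ dominates $\kappa$ orthogonal copies of $yf$. Therefore $b_{2i-1}+b_{2i}$ dominates $2\kappa\geq\kappa+1$ such copies. Multiplying (2) by $y$ and using additivity, we obtain

$$
yq\precsim b_{2i-1}+b_{2i}\le yq\qquad(1\le i\le n).
$$

By Schröder–Bernstein, the $n$ projections $b_{2i-1}+b_{2i}$ are all equivalent to $yq$. They form an $n$-frame in $B$. ∎

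**Proposition 3.** *If $r\in B$ dominates an $n$-frame of $M$, then it dominates an $n$-frame in $B$.*

*Proof.* Suppose that $r$ dominates no $n$-frame in $B$. By Lemma 1(b), it dominates a weak $n$-frame $b_1,\dots,b_n$ in $B$. By (1), there is a projection $f\ne0$ with $f\precsim b_i$ for all $i$. We show that each $b_i$ dominates an element of $B$ equivalent to $f$. These elements form an $n$-frame in $B$, which is a contradiction.

Fix $b=b_i$. By Zorn's lemma, choose a maximal family of pairs $(q_\alpha,f_\alpha)$ of nonzero projections such that

* the $q_\alpha$ are orthogonal, belong to $B$, and lie below $b$;
* the $f_\alpha$ are orthogonal and lie below $f$;
* $q_\alpha\sim f_\alpha$ for every $\alpha$.

Put $q=\sum q_\alpha\in B$, $g=f-\sum f_\alpha$, and $z=c(g)$. By additivity, $q\sim f-g$.

By maximality, no nonzero element of $B$ below $b-q$ is $\precsim g$. If $z(b-q)$ were nonzero, Lemma 2 applied to $g$ and $z(b-q)$ would give an $n$-frame in $B$ below $r$. Hence $zb=zq$. Since also $(1-z)g=0$, we have

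$$
zf\precsim zb=zq,\qquad (1-z)f=(1-z)(f-g)\sim(1-z)q.
$$

Thus $f\precsim q\precsim f$, and so $q\sim f$. ∎

## 4. Division with remainder

The subalgebra $C$ plays no role in this section. Write $b\ll a$ if the only central projection $z$ with $za\precsim zb$ is $z=0$. This relation depends only on the equivalence classes of $a$ and $b$. It forces $c(a)=1$, as one sees by taking $z=1-c(a)$.

The next lemma says that removing the smaller projection leaves room to spare.

**Lemma 4.** *Let $a,b\le s$ be projections with $b\ll a$. Then there is a projection $d\le s-b$ with $c(d)=1$ and $s-a\sim s-b-d$.*

*Proof.* Put $g=a\wedge(s-b)$ and $h=b\wedge(s-a)$. Then $a\vee(s-b)=s-h$ and $(s-a)\vee b=s-g$. The parallelogram law, applied to these two pairs, gives

$$
a-g\sim b-h,\qquad s-a-h\sim s-b-g.
$$

By the first equivalence, $zg\precsim zh$ implies $za\precsim zb$ for every central projection $z$. Hence $h\ll g$. Comparability now gives $h\precsim g$, say $h\sim g-d$ with $d\le g$. For $z=1-c(d)$ we have $zg\sim zh$, so $z=0$. Finally, by the second equivalence,

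$$
s-a=(s-a-h)+h\sim(s-b-g)+(g-d)=s-b-d. \qquad ∎
$$

**Proposition 5.** *Let $1=b_1+\dots+b_n+r$ be a sum of orthogonal projections, where the $b_i$ are equivalent and $r$ dominates no $n$-frame. If $a_1,\dots,a_n$ are orthogonal equivalent projections, then $a_1\precsim b_1$.*

*Proof.* Let $z_0$ be the sum of a maximal orthogonal family of nonzero central projections $z$ with $za_1\precsim zb_1$. By additivity, $z_0a_1\precsim z_0b_1$, so we are done if $z_0=1$. Otherwise pass to the summand $(1-z_0)M$. We may then assume that $M\ne0$ and $b_1\ll a_1$, and we seek a contradiction.

Put $s_k=1-b_1-\dots-b_k$. We claim that for $0\le k\le n$,

> $s_k$ dominates $n$ orthogonal projections with central cover $1$, at least $n-k$ of which are equivalent to $a_1$.

For $k=0$, take $a_1,\dots,a_n$. Given such a family for some $k<n$, choose a member $a\sim a_1$. Lemma 4, applied to $a,b_{k+1}\le s_k$, gives $d\le s_{k+1}$ with

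$$
c(d)=1,\qquad s_k-a\sim s_{k+1}-d.
$$

The other $n-1$ members of the family lie below $s_k-a$. A partial isometry implementing this equivalence carries them to orthogonal copies below $s_{k+1}-d$. Adjoining $d$ to these copies proves the claim for $k+1$.

For $k=n$, the claim shows that $r=s_n$ dominates a weak $n$-frame. By (1) it dominates an $n$-frame, a contradiction. ∎

## 5. Proofs of the theorems

*Proof of Theorem B.* By Zorn's lemma, choose a maximal family of $n$-frames $(q_{1\alpha},\dots,q_{n\alpha})$ in $B$ such that all the projections $q_{i\alpha}$ are mutually orthogonal. Put

$$
q_i=\sum_\alpha q_{i\alpha}\in B,\qquad r=1-q_1-\dots-q_n\in B.
$$

The $q_i$ are equivalent by additivity. By maximality and Proposition 3, $r$ dominates no $n$-frame of $M$. Proposition 5 therefore gives $e_1\precsim q_1$.

It remains to absorb $r$. Since $1=\sum e_i\precsim\sum q_i=1-r$, there is $v\in M$ with $v^*v=1$ and $rv=0$. For $0\le j<l$ we have $r(v^*)^jv^l=rv^{l-j}=0$. It follows that the $2n$ projections

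$$
r_i=v^{i-1}r(v^*)^{i-1},\qquad q_i'=v^nq_i(v^*)^n\qquad(1\le i\le n)
$$

are mutually orthogonal, with $r_i\sim r$ and $q_i'\sim q_1$. So the $q_i'+r_i$ are $n$ orthogonal copies of $q_1+r$. Proposition 5, now applied to the decomposition $1=e_1+\dots+e_n+0$, gives $q_1+r\precsim e_1$. Altogether,

$$
e_1\precsim q_1\le q_1+r\precsim e_1.
$$

By Schröder–Bernstein, these projections are all equivalent. Take $p_1=q_1+r$ and $p_i=q_i$ for $i\ge2$. ∎

*Proof of Theorem A.* By Fuglede's theorem, the elements of $X$ and their adjoints all commute. Hence $X$ lies in a maximal abelian \*-subalgebra $C$ of the AW\*-algebra $M=M_n(A)$.

Apply Theorem B to the diagonal matrix units $e_1,\dots,e_n$. Choose $u_i\in M$ with $u_i^*u_i=p_i$ and $u_iu_i^*=e_i$. Then $u=u_1+\dots+u_n$ is unitary and $up_iu^*=e_i$. Every $x\in X$ commutes with all the $p_i$, so $uxu^*$ commutes with all the $e_i$. That is, $uxu^*$ is diagonal. ∎
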